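\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{A Volume Proof of Strong $1$-Boundedness for Sofic Groups with $\beta_{1}^{(2)}=0$.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Shlyakhtenko's theorem that $L(\Gamma)$ is strongly $1$-bounded when $\Gamma$ is an infinite finitely presented sofic group with vanishing first $L^{2}$ Betti number. His $r$-boundedness theorem for arbitrary Betti numbers is proved at the same time. The volume of a microstate space is estimated in one step, by the change of variables formula and a weak form of B\'ezout's inequality. Neither non-microstates entropy nor covering numbers are used.
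\end{abstract}

\maketitle

\section{Introduction.}

Voiculescu's free entropy $\chi$ \cite{V2,V3} measures the volume of the set of matrix tuples whose moments approximate those of a given self-adjoint tuple $X=(X_{1},\dots,X_{n})$. His free entropy dimension $\delta_{0}(X)$ records how the entropy of $X+\epsilon S$ behaves as $\epsilon\to0$, where $S$ is a free semicircular $n$-tuple, free from $X$. Following Jung \cite[Corollary 1.4]{J1}, one calls $X$ \emph{$r$-bounded} if there is a constant $K$ such that
\begin{equation}\label{eq:bounded}
\chi(X+\epsilon S:S)\leq(n-r)\log\epsilon+K\qquad\text{for all small }\epsilon>0.
\end{equation}
This is a sharpened form of the inequality $\delta_{0}(X)\leq r$.

As in \cite{S}, a tracial von Neumann algebra $M$ is called \emph{strongly $1$-bounded} if it is generated by a finite $1$-bounded tuple $X$ and one of the following holds:
\begin{enumerate}
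\item[(a)] some $X_{j}$ has finite free entropy;
\item[(b)] $M$ is amenable;
\item[(c)] $X$ is a non-amenability set, that is, for some $C$ and all $\xi\in L^{2}(M)\otimes L^{2}(M)$ we have $\Vert\xi\Vert^{2}\leq C\sum_{j}\Vert X_{j}\xi-\xi X_{j}\Vert^{2}$.
\end{enumerate}
The interest of this notion is that every finite generating tuple of such an algebra is $1$-bounded. This is due to Jung \cite{J1} in case (a) and to Hayes \cite[Proposition A.16]{H} in the other cases.

Let $\Gamma$ be a finitely presented sofic group and put $r=\beta_{1}^{(2)}(\Gamma)-\beta_{0}^{(2)}(\Gamma)+1$. Shlyakhtenko \cite[Theorem 3.2]{S} proved that $\mathbb{C}\Gamma$ has an $r$-bounded generating tuple, and hence that $L(\Gamma)$ is strongly $1$-bounded if $\Gamma$ is infinite and $\beta_{1}^{(2)}(\Gamma)=0$. We give a simpler proof of both assertions (Theorem \ref{thm:main}).

The main difficulty is to pass from polynomial relations $F(X)=0$, together with a lower bound on the determinant of their derivative, to \eqref{eq:bounded}. Three ways of doing so are in the literature. Jung \cite[Theorem 6.9]{J2} iterated covering estimates over a sequence of scales, using $L^{p}$ quasi-norms with $p<1$. Shlyakhtenko \cite{S} estimated the free Fisher information along a semicircular perturbation, integrated the estimate, and invoked the inequality $\chi\leq\chi^{*}$ of Biane, Capitaine and Guionnet \cite{BCG} (see also \cite{JP}). Hayes, Jekel and Kunnawalkam Elayavalli \cite{HJK} streamlined Jung's iteration in the case $r=1$; they convert between $L^{1}$ and $L^{2}$ coverings by means of Szarek's estimates for Grassmannians.

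We work at a single scale and do not linearize the relations. On tuples of $N\times N$ matrices, consider the polynomial map
\[
A\longmapsto(\epsilon A,F(A)).
\]
It sends the microstates of $X+\epsilon S$ into a ball whose normalized radius is $O(\epsilon)$. Its Jacobian is at least $\det(\epsilon^{2}+\partial F^{*}\partial F)^{1/2}$. Since its degree does not depend on $N$, its coordinate projections have multiplicity $e^{O(N^{2})}$, and such a factor affects only the constant $K$. Comparing volumes gives \eqref{eq:bounded}. The argument concerns $\chi$ alone, and does not recover the auxiliary estimates on $\Phi^{*}$ and $\chi^{*}$ in \cite{S}.

Bounding the volume of an algebraic set by its degree is a classical device; see for example \cite{Lo}. \c{S}tefan \cite[Lemma 2.1]{St} already used it in free entropy, to estimate sets of microstates lying near a polynomially parametrized manifold, and Lemma \ref{lem:volume} should be regarded as a version of his lemma. Our contribution is to apply it to the rescaled graph of the relations, where the Jacobian is the determinant that soficity controls. The two lemmas on groups in Section \ref{sec:groups} are known in substance. The first is the Fox calculus form of \cite[Lemma 3.1]{S}. The second is L\"uck's integrality argument \cite{L1}, which Elek and Szab\'o \cite{ES} extended to sofic groups. All of these ingredients are proved below.

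\section{Estimates on Volume and Free Entropy.}

\subsection{Preliminaries and notation.}

Fix a tuple $F=(F_{1},\dots,F_{k})$ of non-commutative polynomials in $t_{1},\dots,t_{n}$, of degree at most $d$, where $d\geq1$. The difference quotient $\partial_{j}$ sends a monomial $w$ to $\sum_{w=ut_{j}v}u\otimes v$. For a self-adjoint $n$-tuple $X$ in a tracial von Neumann algebra $(M,\tau)$, set
\[
\partial F(X)=(\partial_{j}F_{l}(X))_{l,j}\in M_{k\times n}(M\bar{\otimes}M^{o}),\qquad Q_{X}=\partial F(X)^{*}\partial F(X).
\]
Traces of $n\times n$ matrices over a tracial algebra, written $\Tr$, are normalized by $\Tr1=n$. Let $\mu_{X}$ be the spectral measure of $Q_{X}$ with respect to $\Tr$, and define
\[
L_{\epsilon}(X)=\frac{1}{2}\Tr\log(\epsilon^{2}+Q_{X})=\frac{1}{2}\int\log(\epsilon^{2}+x)\,d\mu_{X}(x),\qquad\epsilon>0.
\]
For any tuple $Z$ we write $\Vert Z\Vert_{2}^{2}=\sum_{j}\tau(Z_{j}^{*}Z_{j})$.

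This notation applies in particular to $M_{N}=M_{N}(\mathbb{C})$ with its normalized trace $\tr$. Tuples of matrices carry the Euclidean norm $|A|=\sqrt{N}\Vert A\Vert_{2}$, and $V_{N}$ denotes the space of self-adjoint $n$-tuples, of real dimension $nN^{2}$. Letting $a\otimes b$ act by $Z\mapsto aZb$ identifies $M_{N}\otimes M_{N}^{o}$ with the operators on the Hilbert space $M_{N}$, and $\tr\otimes\tr$ with $N^{-2}$ times their usual trace. By the Leibniz rule, $\partial F(A):M_{N}^{n}\to M_{N}^{k}$ is then the derivative of $F$ at $A\in V_{N}$. The determinant of $\epsilon^{2}+Q_{A}$ on the complex space $M_{N}^{n}$ is
\begin{equation}\label{eq:det}
\det(\epsilon^{2}+Q_{A})=\exp\big(2N^{2}L_{\epsilon}(A)\big).
\end{equation}

The microstate space $\Omega_{R}(X;m,N,\gamma)$ consists of those $A\in V_{N}$ with all $\Vert A_{j}\Vert\leq R$ whose moments of order at most $m$ are within $\gamma$ of the moments of $X$. By definition,
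\[
\chi(X)=\sup_{R}\inf_{m,\gamma}\limsup_{N\to\infty}\Big(\frac{1}{N^{2}}\log\vol\Omega_{R}(X;m,N,\gamma)+\frac{n}{2}\log N\Big).
\]
The entropy in the presence $\chi(X:S)$ is defined using subsets of these spaces, so $\chi(X:S)\leq\chi(X)$.

\subsection{The main estimate on volume.}

We need only a weak form of B\'ezout's inequality, which has the following standard proof.

\begin{lem}\label{lem:bezout}
Let $P:\mathbb{R}^{p}\to\mathbb{R}^{p}$ be a polynomial map of degree at most $d$, and let $y\in\mathbb{R}^{p}$. Then $P(x)=y$ has at most $(d+1)^{p}$ solutions with $\det DP(x)\neq0$.
\end{lem}

\begin{proof}
Suppose there are $s$ such solutions. By the implicit function theorem, for small $\eta\neq0$ the system
\[
\eta x_{j}^{d+1}=y_{j}-P_{j}(x),\qquad j=1,\dots,p,
\]
has a set $Z$ of $s$ distinct solutions. On $Z$, these equations lower the degree of any monomial divisible by some $x_{j}^{d+1}$. Hence every polynomial agrees on $Z$ with a linear combination of the $(d+1)^{p}$ monomials whose exponents are all at most $d$. Every function on the finite set $Z$ is the restriction of a polynomial, so $s\leq(d+1)^{p}$.
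\end{proof}

\begin{lem}\label{lem:volume}
Let $P:\mathbb{R}^{p}\to\mathbb{R}^{q}$, $q\geq p$, be a polynomial map of degree at most $d$. If $|P|\leq\rho$ on a Borel set $\Omega$, where $\rho>0$, then
\[
\int_{\Omega}\det(DP^{T}DP)^{1/2}\,dx\leq2^{q}(d+1)^{p}\Big(\frac{2\pi e\rho^{2}}{p}\Big)^{p/2}.
\]
\end{lem}

\begin{proof}
For each set $I$ of $p$ coordinates of $\mathbb{R}^{q}$, let $P_{I}:\mathbb{R}^{p}\to\mathbb{R}^{p}$ consist of those components of $P$. There are at most $2^{q}$ such sets, and by the Cauchy--Binet formula
\[
\det(DP^{T}DP)^{1/2}=\Big(\sum_{I}(\det DP_{I})^{2}\Big)^{1/2}\leq\sum_{I}|\det DP_{I}|.
\]
Each $P_{I}$ maps $\Omega$ into the ball $B=\{y\in\mathbb{R}^{p}:|y|\leq\rho\}$. The change of variables formula with multiplicities and Lemma \ref{lem:bezout} give
\[
\int_{\Omega}|\det DP_{I}|\,dx=\int_{B}\#\{x\in\Omega:P_{I}(x)=y,\ \det DP_{I}(x)\neq0\}\,dy\leq(d+1)^{p}\vol B.
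\]
Finally, $\vol B\leq e^{p/2}\int_{\mathbb{R}^{p}}e^{-p|y|^{2}/(2\rho^{2})}\,dy=(2\pi e\rho^{2}/p)^{p/2}$.
\end{proof}

\subsection{Estimates on free entropy.}

\begin{lem}\label{lem:entropy}
Let $Y$ be a self-adjoint $n$-tuple, and let $\epsilon,\sigma>0$ satisfy $\epsilon^{2}\Vert Y\Vert_{2}^{2}+\Vert F(Y)\Vert_{2}^{2}<\sigma^{2}$. Then
\[
\chi(Y)\leq n\log\sigma-L_{\epsilon}(Y)+c,
\]
where $c=(n+2k)\log2+n\log(d+1)+\frac{n}{2}\log(2\pi e/n)$.
\end{lem}

\begin{proof}
Fix $R,\delta>0$. For $A\in V_{N}$ with all $\Vert A_{j}\Vert\leq R$, the norm of $Q_{A}$ is bounded independently of $N$, and each moment of $Q_{A}$ is a fixed polynomial in the moments of $A$. Approximating $\log(\epsilon^{2}+x)$ uniformly by polynomials, we find $m$ and $\gamma$ such that, for all $N$ and all $A\in\Omega=\Omega_{R}(Y;m,N,\gamma)$,
\[
L_{\epsilon}(A)\geq L_{\epsilon}(Y)-\delta,\qquad\epsilon^{2}\Vert A\Vert_{2}^{2}+\Vert F(A)\Vert_{2}^{2}\leq\sigma^{2}.
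\]

Define $P:V_{N}\to V_{N}\oplus M_{N}^{k}$ by $P(A)=(\epsilon A,F(A))$. This is a polynomial map of degree at most $d$ between real Euclidean spaces of dimensions $p=nN^{2}$ and $q=(n+2k)N^{2}$, and $|P|\leq\sigma\sqrt{N}$ on $\Omega$. An orthonormal basis of $V_{N}$ is also an orthonormal basis of the complex space $M_{N}^{n}$. If $G$ is the matrix of $\epsilon^{2}+Q_{A}$ in such a basis, then $DP(A)^{T}DP(A)=(G+\overline{G})/2$. The positive definite matrices $G$ and $\overline{G}$ have the same determinant, so concavity of $\log\det$ and \eqref{eq:det} give
\[
\det\big(DP(A)^{T}DP(A)\big)^{1/2}\geq(\det G)^{1/2}=e^{N^{2}L_{\epsilon}(A)}.
\]
By Lemma \ref{lem:volume},
\[
e^{N^{2}(L_{\epsilon}(Y)-\delta)}\vol\Omega\leq2^{(n+2k)N^{2}}(d+1)^{nN^{2}}\Big(\frac{2\pi e\sigma^{2}}{nN}\Big)^{nN^{2}/2}.
\]
In other words, $N^{-2}\log\vol\Omega+\frac{n}{2}\log N\leq n\log\sigma-L_{\epsilon}(Y)+c+\delta$ for every $N$. Since $R$ and $\delta$ were arbitrary, the lemma follows.
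\end{proof}

\subsection{$r$-boundedness.}

\begin{thm}\label{thm:relations}
Let $X$ and $S$ be self-adjoint $n$-tuples in $(M,\tau)$, with $F(X)=0$. There is a constant $K$ such that
\[
\chi(X+\epsilon S)\leq n\log\epsilon-L_{\epsilon}(X)+K,\qquad0<\epsilon\leq1.
\]
In particular, $X$ is $r$-bounded if $L_{\epsilon}(X)-r\log\epsilon$ is bounded below for $0<\epsilon\leq1$.
\end{thm}

\begin{proof}
Put $Y=X+\epsilon S$. Both $F(Y)$ and $\partial F(Y)$ are polynomials in $\epsilon$ with bounded operators as coefficients. So there is $C\geq1$ such that, for $0<\epsilon\leq1$,
\[
\Vert Y\Vert_{2}\leq C,\qquad\Vert F(Y)\Vert_{2}\leq C\epsilon,\qquad\Vert\partial F(Y)-\partial F(X)\Vert\leq C\epsilon.
\]
The first two bounds allow us to take $\sigma=2C\epsilon$ in Lemma \ref{lem:entropy}. The third, together with $(a+b)^{*}(a+b)\leq2a^{*}a+2b^{*}b$, gives
\[
\epsilon^{2}+Q_{X}\leq\epsilon^{2}+2Q_{Y}+2C^{2}\epsilon^{2}\leq3C^{2}(\epsilon^{2}+Q_{Y}).
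\]
As $\log$ is operator monotone, $L_{\epsilon}(Y)\geq L_{\epsilon}(X)-\frac{n}{2}\log(3C^{2})$. Substituting this into Lemma \ref{lem:entropy} proves the inequality. For the last assertion, take $S$ to be a free semicircular tuple, free from $X$, and use $\chi(X+\epsilon S:S)\leq\chi(X+\epsilon S)$.
\end{proof}

\begin{rem}
Theorem \ref{thm:relations} contains the general estimate of \cite[Theorem 6.9]{J2} and \cite[Theorem 2.5]{S}: if $F(X)=0$ and $\int_{(0,\infty)}|\log x|\,d\mu_{X}<\infty$, then $X$ is $(n-\rank\partial F(X))$-bounded. Indeed, $n-\rank\partial F(X)=\mu_{X}(\{0\})$, and
\[
L_{\epsilon}(X)\geq\mu_{X}(\{0\})\log\epsilon+\frac{1}{2}\int_{(0,\infty)}\log x\,d\mu_{X}(x).
\]
\end{rem}

\section{Applications.}\label{sec:groups}

Let $\Gamma$ be a finitely presented group. By adding a generator for the inverse of each generator, we may choose a presentation
\[
\Gamma=\langle a_{1},\dots,a_{n}\mid w_{1},\dots,w_{k}\rangle,\qquad n=2m,
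\]
in which the relators are positive words and include $a_{j}a_{m+j}$ for $1\leq j\leq m$. Let $g_{j}\in L(\Gamma)$ be the unitary corresponding to $a_{j}$, and set
\[
X_{j}=\frac{g_{j}+g_{j}^{-1}}{\sqrt{2}},\qquad X_{m+j}=\frac{g_{j}-g_{j}^{-1}}{i\sqrt{2}},\qquad1\leq j\leq m.
\]
The self-adjoint tuple $X$ generates $\mathbb{C}\Gamma$, and $g=(g_{1},\dots,g_{n})$ equals $UX$ for a scalar unitary $n\times n$ matrix $U$. Put $F_{l}(t)=w_{l}(Ut)-1$, so that $F(X)=0$. Finally, let $J\in M_{k\times n}(\mathbb{Z}\Gamma)$ be the matrix of Fox derivatives,
\[
J_{lj}=\sum_{w_{l}=ua_{j}v}u(g).
\]

\begin{lem}\label{lem:betti}
The measure $\mu_{X}$ is the spectral measure of $J^{*}J\in M_{n}(L(\Gamma))$, and
\[
\mu_{X}(\{0\})=\beta_{1}^{(2)}(\Gamma)-\beta_{0}^{(2)}(\Gamma)+1.
\]
\end{lem}

\begin{proof}
The formula $\theta(h)=h\otimes h^{-1}$, $h\in\Gamma$, defines a trace-preserving $*$-homomorphism from $\mathbb{C}\Gamma$ to $L(\Gamma)\bar{\otimes}L(\Gamma)^{o}$. If $w_{l}=ua_{j}v$, then $v(g)=g_{j}^{-1}u(g)^{-1}$, so that $u(g)\otimes v(g)=\theta(u(g))(1\otimes g_{j}^{-1})$. By the chain rule,
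\[
\partial F(X)=\theta(J)W,\qquad W=\operatorname{diag}(1\otimes g_{j}^{-1})\,U.
\]
Since $W$ is unitary, $Q_{X}=W^{*}\theta(J^{*}J)W$ has the same moments as $J^{*}J$.

The numbers $\beta_{0}^{(2)}(\Gamma)$ and $\beta_{1}^{(2)}(\Gamma)$ are the von Neumann dimensions of the reduced cohomology, in degrees $0$ and $1$, of the $\ell^{2}$ cochain complex of the Cayley $2$-complex (see \cite{L2}):
\[
\ell^{2}(\Gamma)\xrightarrow{\ d_{0}\ }\ell^{2}(\Gamma)^{n}\xrightarrow{\ J\ }\ell^{2}(\Gamma)^{k},\qquad d_{0}\xi=(g_{j}\xi-\xi)_{j}.
\]
Thus the closure of the image of $d_{0}$ has dimension $1-\beta_{0}^{(2)}(\Gamma)$, and $\mu_{X}(\{0\})=\dim\ker J$ exceeds this by $\beta_{1}^{(2)}(\Gamma)$.
\end{proof}

\begin{lem}\label{lem:sofic}
If $\Gamma$ is sofic, the spectral measure $\mu$ of $J^{*}J$ satisfies
\[
\int\log(t+x)\,d\mu(x)\geq\mu(\{0\})\log t,\qquad0<t\leq1.
\]
\end{lem}

\begin{proof}
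Soficity means that there are representations $\pi_{s}$ of the free group on $a_{1},\dots,a_{n}$ by $N_{s}\times N_{s}$ permutation matrices such that $\tr\pi_{s}(w)\to\tau(w(g))$ for every word $w$. Define an integer matrix $J_{s}$ by replacing $u(g)$ with $\pi_{s}(u)$ in the formula for $J$. Let $\mu_{s}$ be the eigenvalue counting measure of $J_{s}^{*}J_{s}$, divided by $N_{s}$. These measures have uniformly bounded supports and their moments converge to those of $\mu$. Hence $\mu_{s}\to\mu$ weakly, and in particular $\limsup_{s}\mu_{s}(\{0\})\leq\mu(\{0\})$.

The polynomial $\det(t+J_{s}^{*}J_{s})$ has non-negative integer coefficients, and its lowest non-zero term has degree $N_{s}\mu_{s}(\{0\})$. It is therefore at least $t^{N_{s}\mu_{s}(\{0\})}$, which says that
\[
\int\log(t+x)\,d\mu_{s}(x)\geq\mu_{s}(\{0\})\log t.
\]
Since $\log t\leq0$, the lemma follows on letting $s\to\infty$.
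\end{proof}

\begin{thm}[Shlyakhtenko]\label{thm:main}
Let $\Gamma$ be a finitely presented sofic group, and put $r=\beta_{1}^{(2)}(\Gamma)-\beta_{0}^{(2)}(\Gamma)+1$. Then the generating tuple $X$ of $\mathbb{C}\Gamma$ defined above is $r$-bounded. If $\Gamma$ is infinite and $\beta_{1}^{(2)}(\Gamma)=0$, then $L(\Gamma)$ is strongly $1$-bounded.
\end{thm}

\begin{proof}
Lemmas \ref{lem:betti} and \ref{lem:sofic}, with $t=\epsilon^{2}$, give $L_{\epsilon}(X)\geq r\log\epsilon$ for $0<\epsilon\leq1$. By Theorem \ref{thm:relations}, $X$ is $r$-bounded.

If $\Gamma$ is infinite and $\beta_{1}^{(2)}(\Gamma)=0$, then $\beta_{0}^{(2)}(\Gamma)=0$ and $r=1$. It remains to check one of the conditions (a)--(c). If $\Gamma$ is amenable, then so is $L(\Gamma)$, and (b) holds. Suppose that $\Gamma$ is not amenable. The action $\xi\mapsto h\xi h^{-1}$ of $\Gamma$ on $\ell^{2}(\Gamma)\otimes\ell^{2}(\Gamma)$ permutes the standard basis freely. It is thus a multiple of the regular representation, and has no almost invariant vectors. So for some $C$ and all $\xi$,
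\[
\Vert\xi\Vert^{2}\leq C\sum_{j}\Vert g_{j}\xi-\xi g_{j}\Vert^{2}=C\sum_{j}\Vert X_{j}\xi-\xi X_{j}\Vert^{2},
\]
where the equality holds because $U$ is unitary. This is (c).
\end{proof}

\begin{rem}
If $\Gamma$ has an element of infinite order, we may take it as $g_{1}$. Then $X_{1}$ has an arcsine law, so Jung's original condition (a) holds as well.
\end{rem}

The consequences drawn in \cite{S} now follow as they do there, from the invariance theorems of \cite{J1,H} recalled in the introduction. For example, if $\Gamma$ is an infinite finitely presented sofic group with $\beta_{1}^{(2)}(\Gamma)=0$, then every finite generating tuple of $L(\Gamma)$ has free entropy dimension at most $1$, and $L(\Gamma)$ is not isomorphic to a free group factor.

\begin{thebibliography}{10}

\bibitem{BCG}
P.~Biane, M.~Capitaine, and A.~Guionnet.
\newblock Large deviation bounds for matrix Brownian motion.
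\newblock {\em Invent. Math.}, 152:433--459, 2003.

\bibitem{ES}
G.~Elek and E.~Szab\'o.
\newblock Hyperlinearity, essentially free actions and $L^2$-invariants. The sofic property.
\newblock {\em Math. Ann.}, 332:421--441, 2005.

\bibitem{H}
B.~Hayes.
\newblock $1$-bounded entropy and regularity problems in von Neumann algebras.
\newblock {\em Int. Math. Res. Not.}, 2018. arXiv:1505.06682.

\bibitem{HJK}
B.~Hayes, D.~Jekel, and S.~Kunnawalkam Elayavalli.
\newblock Vanishing first cohomology and strong $1$-boundedness for von Neumann algebras.
\newblock {\em J. Noncommut. Geom.}, 18, 2024. arXiv:2110.12324.

\bibitem{JP}
D.~Jekel and J.~Pi.
\newblock An elementary proof of the inequality $\chi\leq\chi^{*}$ for conditional free entropy.
\newblock arXiv:2305.02574, 2023.

\bibitem{J1}
K.~Jung.
\newblock Strongly $1$-bounded von Neumann algebras.
\newblock {\em Geom. Funct. Anal.}, 17:1180--1200, 2007.

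\bibitem{J2}
K.~Jung.
\newblock The rank theorem and $L^2$-invariants in free entropy: global upper bounds.
\newblock arXiv:1602.04726, 2016.

\bibitem{Lo}
M.~Lotz.
\newblock On the volume of tubular neighborhoods of real algebraic varieties.
\newblock {\em Proc. Amer. Math. Soc.}, 143, 2015. arXiv:1210.3742.

\bibitem{L1}
W.~L\"uck.
\newblock Approximating $L^2$-invariants by their finite-dimensional analogues.
\newblock {\em Geom. Funct. Anal.}, 4:455--481, 1994.

\bibitem{L2}
W.~L\"uck.
\newblock {\em $L^2$-invariants: theory and applications to geometry and $K$-theory}.
\newblock Springer-Verlag, Berlin, 2002.

\bibitem{S}
D.~Shlyakhtenko.
\newblock Von Neumann algebras of sofic groups with $\beta_{1}^{(2)}=0$ are strongly $1$-bounded.
\newblock {\em J. Operator Theory}, 85, 2021. arXiv:1604.08606.

\bibitem{St}
M.~B. \c{S}tefan.
\newblock Indecomposability of free group factors over nonprime subfactors and abelian subalgebras.
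\newblock {\em Pacific J. Math.}, 219, 2005. arXiv:math/0402108.

\bibitem{V2}
D.-V. Voiculescu.
\newblock The analogues of entropy and of Fisher's information measure in free probability theory, II.
\newblock {\em Invent. Math.}, 118:411--440, 1994.

\bibitem{V3}
D.-V. Voiculescu.
\newblock The analogues of entropy and of Fisher's information measure in free probability theory, III.
\newblock {\em Geom. Funct. Anal.}, 6:172--199, 1996.

\end{thebibliography}

\end{document}
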